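\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[cm]{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\Sp}{\mathbb{S}^N}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Plog}{\mathscr{P}^{\log}_g}
\newcommand{\Dlog}{D^{\log}(\mathbb{R}^N)}
\newcommand{\HS}{\mathbb{H}(\mathbb{S}^N)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\title{The conformal logarithmic Laplacian on the sphere:\\
a short proof via the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

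\begin{document}

\maketitle

\begin{abstract}
Fern\'andez and Salda\~na identified the derivative at order zero of the conformal fractional Laplacian on the sphere and described all its eigenfunctions. We give an elementary proof of their theorem. One application of the divergence theorem lowers the degree of a spherical harmonic by one, and the eigenvalues follow by induction from the rule $\psi(x+1)=\psi(x)+1/x$. Neither the fractional spectrum nor the Funk--Hecke formula is used. As a complement, we give short direct proofs of their results on the logarithmic Sobolev space in $\rn$ and on the equivalence of two Yamabe-type problems.
\end{abstract}

\section{Introduction}

The conformal Laplacian of the round sphere $(\Sp,g)$ belongs to a family $\mathscr P^s_g$ of conformally covariant operators, which the stereographic projection relates to the powers $(-\Delta)^s$ in $\rn$; see \cite{CG11,G18} for background. For $0<s<\min\{1,N/2\}$, they have the integral form
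\begin{equation}\label{Ps}
\mathscr P^s_gu(z)=c_{N,s}\,\mathrm{P.V.}\!\int_{\Sp}\frac{u(z)-u(\zeta)}{|z-\zeta|^{N+2s}}\,dV_g(\zeta)+A_{N,s}u(z),
\end{equation}
where $|\cdot|$ is the norm of $\R^{N+1}$ and
\[
c_{N,s}:=s\,4^s\pi^{-\frac N2}\frac{\Gamma(\frac N2+s)}{\Gamma(1-s)},\qquad
A_{N,s}:=\frac{\Gamma(\frac N2+s)}{\Gamma(\frac N2-s)}.
\]
We take \eqref{Ps} as the definition, and $\mathscr P^0_g$ is the identity. Chen and Weth \cite{CW19} obtained the logarithmic Laplacian $L_\Delta$ by differentiating $(-\Delta)^s$ at $s=0$. Its spherical counterpart is the subject of the main theorem of Fern\'andez and Salda\~na \cite[Theorem 1.1]{FS25}. To state it, write $\psi:=\Gamma'/\Gamma$ and
\[
c_N:=\pi^{-\frac N2}\Gamma(\tfrac N2)=\frac{2}{|\mathbb S^{N-1}|},\qquad A_N:=2\psi(\tfrac N2),\qquad
\varphi_N(\lambda):=2\psi\Big(\tfrac12+\sqrt{\tfrac14(N-1)^2+\lambda}\Big)\quad\text{for }\lambda\geq-\tfrac14(N-1)^2.
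\]

\begin{theorem}\label{main}
Let $N\geq1$, $\beta>0$, and $u\in C^\beta(\Sp)$. At every $z\in\Sp$, the derivative $\Plog u(z):=\frac{d}{ds}\big|_{s=0}\mathscr P^s_gu(z)$ exists and equals
\begin{equation}\label{Plog}
c_N\int_{\Sp}\frac{u(z)-u(\zeta)}{|z-\zeta|^N}\,dV_g(\zeta)+A_Nu(z).
\end{equation}
In addition, the following holds.
\begin{itemize}
\item[(i)] For every $p\in[1,\infty]$, the function $\Plog u$ lies in $L^p(\Sp)$ and is the $L^p$-limit of $(\mathscr P^s_gu-u)/s$ as $s\to0^+$.
\item[(ii)] The function $\varphi_N$ is strictly increasing, and a H\"older continuous function $\Phi\not\equiv0$ satisfies
\[
-\Delta_g\Phi=\lambda\Phi\quad\text{on }\Sp\qquad\text{if and only if}\qquad\Plog\Phi=\varphi_N(\lambda)\Phi\quad\text{on }\Sp.
\]
Every eigenvalue of $\Plog$ arises in this way.
\end{itemize}
\end{theorem}

The substance of the theorem is the value of the eigenvalues in (ii). In \cite{FS25} they are found by differentiating the eigenvalues of $\mathscr P^s_g$, which are quoted from \cite{G18,CFS25}. Chen, Chen, and Hauer \cite{CCH26} follow the same route at positive order. The fractional eigenvalues require a computation of their own, classically the Funk--Hecke formula and an integral of Gegenbauer polynomials; see \cite{B93}. The digamma eigenvalues go back to Beckner \cite{B92,B97}, and their link with the kernel $|z-\zeta|^{-N}$ is drawn in \cite[Section 1.2]{FKT20}, again from the Funk--Hecke formula. Another known method integrates the Poisson semigroup against a weight; see \cite[Lemma 1]{ACL17} for fractional orders and ultraspherical expansions.

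Our proof uses none of these tools. Let $Y$ be a homogeneous harmonic polynomial of degree $k\geq1$, let $z\in\Sp$, and let $Z$ be $1/k$ times the derivative of $Y$ in the fixed direction $z$. We observe that $(Z-Y)/|z-\cdot|^N$ is the divergence of an explicit vector field on $\Sp\setminus\{z\}$. The flux of this field at $z$ gives
\[
\Plog Y(z)=\Plog Z(z)+\frac{2}{k-1+\frac N2}\,Y(z),
\]
and (ii) follows by induction on $k$. For (i), rotation invariance replaces the Arzel\`a--Ascoli argument of \cite{FS25}.

Recursions between neighboring degrees are a familiar way to compute conformal spectra: they underlie the method of Branson, \'Olafsson, and \O rsted \cite{BOO96,BO06}, where they are derived from conformal covariance. Here the recursion comes from the integral \eqref{Plog} itself, and covariance is not needed. We are not aware of an earlier use of our vector field.

\medskip

Theorem~\ref{main} is the focus of this note, but the other two central results of \cite{FS25} have short proofs as well. The first concerns the functional setting in $\rn$. Put $w(x):=\ln(e+|x|^2)$, $\gamma:=-\Gamma'(1)$, $\rho_N:=2\ln2+\psi(\frac N2)-\gamma$, and
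\begin{align}
\cE(v_1,v_2)&:=\frac{c_N}{2}\iint_{|x-y|<1}\frac{(v_1(x)-v_1(y))(v_2(x)-v_2(y))}{|x-y|^N}\,dx\,dy,\notag\\
\cE_L(v_1,v_2)&:=\cE(v_1,v_2)-c_N\iint_{|x-y|\geq1}\frac{v_1(x)v_2(y)}{|x-y|^N}\,dx\,dy+\rho_N\int_{\rn}v_1v_2\,dx.\label{EL}
\end{align}
Thus $\cE_L$ is the bilinear form of $L_\Delta$. Let $\Dlog$ consist of those $v\in L^2(\rn)$ for which $\|v\|^2:=\cE(v,v)+\int_{\rn}v^2w\,dx$ is finite. The next statement is \cite[Theorem 1.5]{FS25}.

\begin{theorem}\label{space}
$(\Dlog,\|\cdot\|)$ is a Hilbert space, it contains $C^\infty_c(\rn)$ as a dense subspace, and its embedding in $L^2(\rn)$ is compact. For $v_1,v_2\in\Dlog$, each term in \eqref{EL} is bounded in absolute value by $C\|v_1\|\|v_2\|$, with $C=C(N)$.
\end{theorem}

The second concerns the Yamabe-type equations
\begin{align}
\Plog u&=\tfrac4Nu\ln|u|+\mu u\quad\text{on }\Sp,\label{Y1}\\
L_\Delta v&=\tfrac4Nv\ln|v|+\mu v\quad\text{in }\rn,\label{Y2}
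\end{align}
where $\mu\in\R$. Define
\[
\cQ(u_1,u_2):=\frac{c_N}{2}\iint_{\Sp\times\Sp}\frac{(u_1(z)-u_1(\zeta))(u_2(z)-u_2(\zeta))}{|z-\zeta|^N}\,dV_g(z)\,dV_g(\zeta)
\]
and $\HS:=\{u\in L^2(\Sp):\cQ(u,u)<\infty\}$. Weak solutions of \eqref{Y1} and \eqref{Y2} are functions $u\in\HS$ and $v\in\Dlog$ such that, respectively,
\begin{align}
\cQ(u,\eta)+A_N\int_{\Sp}u\eta\,dV_g&=\int_{\Sp}\big(\tfrac4N\ln|u|+\mu\big)u\eta\,dV_g&&\text{for all }\eta\in\HS,\label{W1}\\
\cE_L(v,\vartheta)&=\int_{\rn}\big(\tfrac4N\ln|v|+\mu\big)v\vartheta\,dx&&\text{for all }\vartheta\in\Dlog.\label{W2}
\end{align}
With $\sigma$ the stereographic projection from $-e_{N+1}$, set
\[
\phi(x):=\frac{2}{1+|x|^2},\qquad\iota(u):=\phi^{\frac N2}\,u\circ\sigma^{-1},\qquad\text{where }\sigma^{-1}(x)=(\phi(x)x,\phi(x)-1).
\]
We then recover \cite[Theorem 1.7]{FS25}.

\begin{theorem}\label{yamabe}
A function $u$ solves \eqref{Y1} weakly precisely when $\iota(u)$ solves \eqref{Y2} weakly.
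\end{theorem}

Our proofs of Theorems~\ref{space} and~\ref{yamabe} avoid the local charts, Pitt's inequality, and Muckenhoupt weights used in \cite{FS25}. They adapt known devices: Schur's test, the averaging argument of Jarohs and Weth \cite{JW20}, and the ground state representation of Frank, Lieb, and Seiringer \cite{FLS08}.

\medskip

The note has the following structure. Section~\ref{sec:op} contains the whole proof of Theorem~\ref{main} and does not depend on what follows it. Theorem~\ref{space} is shown in Section~\ref{sec:fun}, and Theorem~\ref{yamabe} in Section~\ref{sec:yam}.

\section{The conformal logarithmic Laplacian and its spectrum}\label{sec:op}

Let $\cH_k$ be the space of homogeneous harmonic polynomials of degree $k$ in $\R^{N+1}$, identified with their restrictions to $\Sp$. We take for granted only the basic facts on these spaces \cite[Chapters 1 and 2]{DX13}: the eigenvalues of $-\Delta_g$ are $b_k:=k(k+N-1)$ for $k\geq0$, the corresponding eigenspaces are the $\cH_k$, and their orthogonal sum is $L^2(\Sp)$. We write $D$ for the gradient in $\R^{N+1}$, and $\nabla$, $\Div$ for the gradient and divergence on $\Sp$.

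The following lemma is the key step.

\begin{lemma}\label{key}
Fix $z\in\Sp$, $k\geq1$, and $Y\in\cH_k$, and let $Z(\zeta):=\frac1k\,z\cdot DY(\zeta)$. Then $Z\in\cH_{k-1}$, $Z(z)=Y(z)$, and
\begin{equation}\label{step}
c_N\int_{\Sp}\frac{Z(\zeta)-Y(\zeta)}{|z-\zeta|^N}\,dV_g(\zeta)=\frac{2}{k-1+\frac N2}\,Y(z).
\end{equation}
\end{lemma}

\begin{proof}
A directional derivative of $Y$ is harmonic and homogeneous of degree $k-1$, and $Z(z)=Y(z)$ is Euler's identity. In particular, the integral in \eqref{step} converges absolutely.

Let $t(\zeta):=z\cdot\zeta$. From $\nabla t=z-t\zeta$ and $\nabla Y=DY-kY\zeta$ we get $|\nabla t|^2=1-t^2$ and $\nabla t\cdot\nabla Y=k(Z-tY)$. Also, $\Delta_gt=-Nt$ and $\Delta_gY=-k(k+N-1)Y$. Hence the vector field
\[
W:=Y\,\nabla t+\frac{1-t}{k}\,\nabla Y
\]
satisfies
\begin{align*}
W\cdot\nabla t&=(1-t^2)Y+(1-t)(Z-tY)=(1-t)(Y+Z),\\
\Div W&=(k-1)(Z-tY)-NtY-(k+N-1)(1-t)Y=(k-1)Z-(k+N-1)Y.
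\end{align*}
The kernel $K:=|z-\zeta|^{-N}=(2-2t)^{-\frac N2}$ has gradient $\frac N2\frac{K}{1-t}\nabla t$. Therefore, on $\Sp\setminus\{z\}$,
\[
\Div(KW)=\tfrac N2K(Y+Z)+K\Div W=\big(k-1+\tfrac N2\big)K(Z-Y).
\]
We integrate this over $\{t<\cos\eps\}$, whose outer unit normal is $\nabla t/\sin\eps$, and obtain
\[
\big(k-1+\tfrac N2\big)\int_{\{t<\cos\eps\}}K(Z-Y)\,dV_g=\frac{(2-2\cos\eps)^{1-\frac N2}}{\sin\eps}\int_{\{t=\cos\eps\}}\frac{Y+Z}{2}\,dS.
\]
The factor in front of the last integral is $(1+o(1))\eps^{1-N}$ as $\eps\to0^+$, and the set $\{t=\cos\eps\}$ has measure $|\mathbb S^{N-1}|\sin^{N-1}\eps$ (it consists of two points if $N=1$). So the right-hand side tends to $|\mathbb S^{N-1}|Y(z)=2Y(z)/c_N$, which gives \eqref{step}.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\beta\leq1$ and $|u(z)-u(\zeta)|\leq M|z-\zeta|^\beta$. For $\alpha>0$, the integral $\int_{\Sp}|z-\zeta|^{\alpha-N}dV_g(\zeta)$ is finite and independent of $z$. Thus \eqref{Plog} defines a bounded measurable function $F$, and the integral in \eqref{Ps} converges absolutely for $0<s<\beta/4$. For such $s$,
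\[
\Big|\frac{\mathscr P^s_gu(z)-u(z)}{s}-F(z)\Big|\leq M\int_{\Sp}\Big|\frac{c_{N,s}}{s}|z-\zeta|^{-2s}-c_N\Big|\,|z-\zeta|^{\beta-N}\,dV_g(\zeta)+\Big|\frac{A_{N,s}-1}{s}-A_N\Big|\,\|u\|_{L^\infty}.
\]
By rotation invariance, the right-hand side does not depend on $z$. It tends to zero as $s\to0^+$ by dominated convergence, because $c_{N,s}/s\to c_N$, $(A_{N,s}-1)/s\to A_N$, and the integrand is at most $C|z-\zeta|^{\beta/2-N}$. Hence the difference quotients converge uniformly to $F$. As $\Sp$ has finite measure, this proves \eqref{Plog} and (i).

Next we show, by induction on $k$, that
\begin{equation}\label{eig}
\Plog Y=2\psi\big(k+\tfrac N2\big)Y\qquad\text{for all }Y\in\cH_k.
\end{equation}
For $k=0$, this is the definition of $A_N$. For $k\geq1$, fix $z$ and take $Z\in\cH_{k-1}$ from Lemma~\ref{key}. Since $Z(z)=Y(z)$, the left-hand side of \eqref{step} equals $\Plog Y(z)-\Plog Z(z)$. By the induction hypothesis and $\psi(x+1)=\psi(x)+1/x$,
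\[
\Plog Y(z)=\Big(2\psi\big(k-1+\tfrac N2\big)+\frac{2}{k-1+\frac N2}\Big)Y(z)=2\psi\big(k+\tfrac N2\big)Y(z).
\]
Now $\frac14(N-1)^2+b_k=(k+\frac{N-1}{2})^2$, so $\varphi_N(b_k)=2\psi(k+\frac N2)$ and \eqref{eig} is the ``only if'' part of (ii). Moreover, $\varphi_N$ is strictly increasing because $\psi'(x)=\sum_{j\geq0}(x+j)^{-2}>0$ for $x>0$.

The converse is the usual orthogonality argument. Let $\Phi\not\equiv0$ be H\"older continuous with $\Plog\Phi=\nu\Phi$. For $Y\in\cH_k$, Fubini's theorem and the symmetry of the kernel yield
\[
\nu\int_{\Sp}\Phi Y\,dV_g=\int_{\Sp}(\Plog\Phi)\,Y\,dV_g=\int_{\Sp}\Phi\,\Plog Y\,dV_g=\varphi_N(b_k)\int_{\Sp}\Phi Y\,dV_g.
\]
So $\Phi$ is orthogonal to $\cH_k$ unless $\nu=\varphi_N(b_k)$, and this equality holds for at most one $k$. By completeness, it holds for exactly one $k$, and $\Phi\in\cH_k$. If $\nu=\varphi_N(\lambda)$, then $\lambda=b_k$ by monotonicity, and hence $-\Delta_g\Phi=\lambda\Phi$.
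\end{proof}

\section{The functional setting in $\rn$}\label{sec:fun}

From now on, $C$ denotes positive constants that depend only on $N$. We write $|v|_2$ and $|v|_w$ for the norms of $L^2(\rn)$ and $L^2(\rn,w\,dx)$. With $\delta_yv:=v(\cdot+y)-v$, we have
\begin{equation}\label{norm}
\|v\|^2=\frac{c_N}{2}\int_{|y|<1}\frac{|\delta_yv|_2^2}{|y|^N}\,dy+|v|_w^2.
\end{equation}
We first estimate the long-range interactions.

\begin{lemma}\label{tail}
For $a\in\{\frac N2,N\}$, $x\in\rn$, and $v_1,v_2\in L^2(\rn,w\,dx)$,
\begin{equation}\label{schur}
\int_{|x-y|\geq1}\frac{(1+|y|)^{-a}}{|x-y|^N}\,dy\leq\frac{Cw(x)}{(1+|x|)^{a}}\qquad\text{and}\qquad
\iint_{|x-y|\geq1}\frac{|v_1(x)v_2(y)|}{|x-y|^N}\,dx\,dy\leq C|v_1|_w|v_2|_w.
\end{equation}
\end{lemma}

\begin{proof}
Let $R:=1+|x|$. Where $1\leq|x-y|<R/2$, we have $1+|y|>R/2$, so this region contributes at most $CR^{-a}\ln R$ to the first integral. Where $|x-y|\geq R/2$, we have $R+|y|\leq5|x-y|$, so the contribution is at most
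\[
CR^{-N}\int_{|y|<R}(1+|y|)^{-a}\,dy+C\int_{|y|\geq R}|y|^{-a-N}\,dy\leq CR^{-a}(1+\ln R).
\]
This proves the first bound. For the second, let $p(x):=(1+|x|)^{-N/2}$ and write
\[
|v_1(x)v_2(y)|=|v_1(x)|\sqrt{p(y)/p(x)}\cdot|v_2(y)|\sqrt{p(x)/p(y)}.
\]
Then apply the Cauchy--Schwarz inequality and the first bound with $a=N/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{space}]
The bounds on the terms in \eqref{EL} follow from Lemma~\ref{tail} and the Cauchy--Schwarz inequality. A Cauchy sequence $(v_n)$ in $\Dlog$ has a limit $v$ in $L^2(\rn,w\,dx)$. Fatou's lemma in \eqref{norm} gives $\|v_n-v\|\leq\liminf_{m\to\infty}\|v_n-v_m\|$, so the space is complete.

For the density, let $v\in\Dlog$. By dominated convergence in \eqref{norm}, $\|f_n\|\to0$ whenever
\[
|f_n|_w\to0\qquad\text{and}\qquad|\delta_yf_n|_2\leq2|\delta_yv|_2+C|y||v|_2\quad\text{for all }n\text{ and }y.
\]
Both conditions hold for $f_n=v-\chi(\cdot/n)v$, where $\chi\in C_c^\infty(\rn;[0,1])$ is a fixed function equal to $1$ near $0$. So we may assume that $v$ has compact support. In that case, both conditions hold for $f_n=v-m_n*v$, where $(m_n)$ are standard mollifiers, and $m_n*v\in C^\infty_c(\rn)$.

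For the compactness, let $\eps\in(0,1)$ and consider the even probability density
\[
J_\eps(y):=\frac{c_N}{2\ln(1/\eps)}\,\frac{1_{\{\eps<|y|<1\}}}{|y|^N}.
\]
By Jensen's inequality, $|v-J_\eps*v|_2^2\leq\int_{\rn}J_\eps(y)|\delta_yv|_2^2\,dy\leq\cE(v,v)/\ln(1/\eps)$. Since $w(x)\geq\ln(1/\eps)$ for $|x|\geq1/\eps$, the operator $T_\eps v:=1_{\{|x|<1/\eps\}}\,(J_\eps*v)$ satisfies
\[
|v-T_\eps v|_2^2\leq\frac{\|v\|^2}{\ln(1/\eps)}.
\]
Each $T_\eps$ has a bounded kernel of compact support, so it is Hilbert--Schmidt on $L^2(\rn)$. The embedding is therefore a norm limit of compact operators.
\end{proof}

\section{Equivalence of the Yamabe-type problems}\label{sec:yam}

Put $h:=\phi^{N/2}$. For $z=\sigma^{-1}(x)$ and $\zeta=\sigma^{-1}(y)$, the standard stereographic identities read
\begin{equation}\label{stereo}
dV_g(\zeta)=h(y)^2\,dy,\qquad|z-\zeta|^N=h(x)h(y)|x-y|^N.
\end{equation}
In particular, $\iota$ is an isometry of $L^2(\Sp)$ onto $L^2(\rn)$. For $0<\delta\leq2$, polar coordinates around $z$ and the substitution $r=|z-\zeta|^2/4$ give
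\begin{equation}\label{cap}
c_N\int_{|z-\zeta|>\delta}\frac{dV_g(\zeta)}{|z-\zeta|^N}=\int_{\delta^2/4}^1\frac{(1-r)^{\frac N2-1}}{r}\,dr=\ln\frac{4}{\delta^2}-\int_{\delta^2/4}^1\frac{1-(1-r)^{\frac N2-1}}{r}\,dr.
\end{equation}
The last integral is bounded in $\delta$. By Gauss's integral formula for $\psi$, it tends to $\psi(\frac N2)+\gamma$ as $\delta\to0^+$.

We begin with an inequality of Hardy type.

\begin{lemma}\label{hardy}
If $u\in\HS$, then $|\iota(u)|_w<\infty$.
\end{lemma}

\begin{proof}
Let $q(z):=|z+e_{N+1}|$, so that $4/q(z)^2=1+|\sigma(z)|^2$. Multiply $u(z)^2\leq2(u(z)-u(\zeta))^2+2u(\zeta)^2$ by $q(\zeta)^{-N}$ and integrate over the set $\{(z,\zeta):q(z)<q(\zeta)\}$. On this set $|z-\zeta|\leq2q(\zeta)$, and for fixed $\zeta$ the admissible $z$ form a cap of measure at most $Cq(\zeta)^N$. Hence
\[
\int_{\Sp}u(z)^2\int_{q(\zeta)>q(z)}\frac{dV_g(\zeta)}{q(\zeta)^N}\,dV_g(z)\leq C\cQ(u,u)+C\int_{\Sp}u^2\,dV_g.
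\]
By \eqref{cap} with center $-e_{N+1}$, the inner integral differs from $c_N^{-1}w(\sigma(z))$ by a bounded function.
\end{proof}

\begin{proposition}\label{forms}
The map $\iota$ is a bijection from $\HS$ onto $\Dlog$, and
\begin{equation}\label{gs}
\cQ(u,\eta)+A_N\int_{\Sp}u\eta\,dV_g=\cE_L(\iota(u),\iota(\eta))-2\int_{\rn}\iota(u)\iota(\eta)\ln\phi\,dx\qquad\text{for all }u,\eta\in\HS.
\end{equation}
\end{proposition}

\begin{proof}
Let $v=\iota(u)$. By Lemma~\ref{hardy}, $|v|_w<\infty$ if either $u\in\HS$ or $v\in\Dlog$, so we assume this throughout. By \eqref{stereo}, $\cQ(u,u)$ is the integral over $\rn\times\rn$ of $\frac{c_N}{2}|x-y|^{-N}$ times
\[
\Big(\frac{v(x)}{h(x)}-\frac{v(y)}{h(y)}\Big)^2h(x)h(y)=\kappa\,(v(x)-v(y))^2-2(1-\kappa)v(x)v(y)+v(x)^2\Big(\frac{h(y)}{h(x)}-\kappa\Big)+v(y)^2\Big(\frac{h(x)}{h(y)}-\kappa\Big),
\]
where $\kappa:=1_{\{|x-y|<1\}}$. As $\ln h$ is Lipschitz, $|h(y)/h(x)-1|\leq C|x-y|$ for $|x-y|<1$. Also, $h(x)$ is comparable to $(1+|x|)^{-N}$. Together with \eqref{schur}, this shows that the last three terms are absolutely integrable against $|x-y|^{-N}$. Thus $\cQ(u,u)$ is finite if and only if $\cE(v,v)$ is, which proves the bijection. In that case,
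\[
\cQ(u,u)=\cE_L(v,v)+\int_{\rn}v^2(V-\rho_N)\,dx,\qquad V(x):=c_N\int_{\rn}\Big(\frac{h(y)}{h(x)}-\kappa\Big)\frac{dy}{|x-y|^N}.
\]
To compute $V(x)$, let $z=\sigma^{-1}(x)$ and remove the ball $B_\eps(x)$ from the integral. By \eqref{stereo},
\[
V(x)=\lim_{\eps\to0^+}\Big(c_N\int_{\Sp\setminus\sigma^{-1}(B_\eps(x))}\frac{dV_g(\zeta)}{|z-\zeta|^N}-2\ln\frac1\eps\Big).
\]
Since $|z-\zeta|/|x-y|\to\phi(x)$ as $y\to x$, the set $\sigma^{-1}(B_\eps(x))$ lies between two caps $\{|z-\zeta|<\delta_\pm\}$ with $\delta_\pm=(1+o(1))\eps\phi(x)$. Now \eqref{cap} gives $V=2\ln2-2\ln\phi-\psi(\frac N2)-\gamma$, that is, $V-\rho_N=-A_N-2\ln\phi$. This is \eqref{gs} for $\eta=u$, and the general case follows by polarization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{yamabe}]
By Proposition~\ref{forms}, $u\in\HS$ if and only if $v:=\iota(u)\in\Dlog$, and $\vartheta:=\iota(\eta)$ ranges over $\Dlog$ as $\eta$ ranges over $\HS$. In stereographic coordinates,
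\[
\big(\tfrac4N\ln|u|+\mu\big)u\eta\,dV_g=\big(\tfrac4N\ln|v|+\mu\big)v\vartheta\,dx-2v\vartheta\ln\phi\,dx.
\]
The last term is integrable because $|\ln\phi|\leq Cw$. So the right-hand side of \eqref{W1} exists exactly when that of \eqref{W2} does, and they differ by $-2\int_{\rn}v\vartheta\ln\phi\,dx$. By \eqref{gs}, the left-hand sides differ by the same amount.
\end{proof}

\begin{remark}
The classification in \cite[Theorem 1.8]{FS25} follows as it does there, from the theorem of Frank, K\"onig, and Tang \cite[Theorem 1]{FKT20}, which we do not reprove. That theorem says that, for $\mu=A_N$, every nontrivial nonnegative weak solution of \eqref{Y1} has the form $u(z)=\big(\sqrt{1-|\theta|^2}/(1-\theta\cdot z)\big)^{N/2}$ with $\theta=(\theta',\theta_{N+1})\in\R^{N+1}$ and $|\theta|<1$. Completing the square gives
\[
\iota(u)(x)=\Big(\frac{2\tau}{\tau^2+|x-x_0|^2}\Big)^{\frac N2},\qquad\tau=\frac{\sqrt{1-|\theta|^2}}{1+\theta_{N+1}},\quad x_0=\frac{\theta'}{1+\theta_{N+1}}.
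\]
For general $\mu$, the solutions are multiplied by $e^{\frac N4(A_N-\mu)}$.
\end{remark}

\end{document}
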